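# A short proof of the existence of minimal supersolutions of BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heyne, Kupper and Mainberger proved that a backward stochastic differential equation with a nonnegative, lower semicontinuous, normalized generator has a minimal supersolution whenever it has a supersolution. We give a short proof, based on the classical Doob–Meyer decomposition and one exponential change of variable. It constructs no approximating supersolutions and takes no limit of controls. It also shows that the normalization is unnecessary, and that the right-regularized infimum of any nonempty family of supersolutions is a supersolution.

## 1. The result

Let $W$ be a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$, and fix $T>0$. Let $\mathcal L$ be the set of progressive $\mathbb R^d$-valued processes $Z$ with $\int_0^T|Z_t|^2dt<\infty$ a.s., identified $P\otimes dt$-a.e. "Increasing" means nondecreasing.

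A *generator* is a map $g:\Omega\times[0,T]\times\mathbb R\times\mathbb R^d\to(-\infty,+\infty]$ that is jointly lower semicontinuous in $(y,z)$, and for which $g(Y,Z)$ is progressive whenever $Y$ and $Z$ are. These are the only properties of the normal integrands of [HKM] that we need.

Let $\xi$ be an $\mathcal F_T$-measurable random variable. A *supersolution* is a pair $(Y,Z)$ such that $Y$ is real-valued, adapted and càdlàg, $Z\in\mathcal L$, the integral $\int Z\,dW$ is a supermartingale, and

$$
Y_s-\int_s^t g_u(Y_u,Z_u)\,du+\int_s^t Z_u\,dW_u\ \ge\ Y_t\quad(0\le s\le t\le T),\qquad Y_T\ge\xi. \tag{1}
$$

Write $\mathcal A(\xi,g)$ for the set of supersolutions, and put

$$
\mathcal E^g_t(\xi)=\operatorname*{ess\,inf}\{Y_t:(Y,Z)\in\mathcal A(\xi,g)\}.
$$

**Theorem.** *Let $g\ge0$ be a generator and let $\xi^-\in L^1$.*

**(a)** *Let $(Y^i,Z^i)_{i\in I}$ be any nonempty family in $\mathcal A(\xi,g)$, and put $V_t=\operatorname{ess\,inf}_iY^i_t$. Then*

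$$
Y_t=\lim_{q\downarrow t,\ q\in\mathbb Q}V_q\quad(t<T),\qquad Y_T=V_T \tag{2}
$$

*defines a càdlàg process with $Y_t\le V_t$ a.s. for each $t$. There is a unique $Z\in\mathcal L$ with $(Y,Z)\in\mathcal A(\xi,g)$.*

**(b)** *If $\mathcal A(\xi,g)\neq\emptyset$, then $\mathcal E^g(\xi)$ has a càdlàg version, and there is a unique $\hat Z\in\mathcal L$ with $(\mathcal E^g(\xi),\hat Z)\in\mathcal A(\xi,g)$.*

### Previous results

Peng [P] constructed minimal supersolutions under constraints for Lipschitz generators and square-integrable data. His tool was a monotone limit theorem, from which he also obtained a nonlinear Doob–Meyer decomposition; see [BPT] for extensions.

Drapeau, Heyne and Kupper [DHK] proved (b) when $g$ is convex in $z$ and monotone in $y$, using compactness results for convex combinations of martingales. The jointly convex case is treated in [DKRT].

Heyne, Kupper and Mainberger proved (b) without convexity, under the normalization

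$$
g_t(y,0)=0\quad\text{for all }(t,y). \tag{NOR}
$$

This is their main theorem [HKM, Theorem 3.4]. They also weaken (NOR) to a local solvability condition for an ordinary differential equation driven by $g(\cdot,0)$. Their proof is the only one I know of in the literature. It has three parts:

1. Pasting results, including one for infinitely many supermartingales along a sequence of stopping times.
2. A construction by Zorn's lemma of supersolutions uniformly close to the infimum. This is the longest part, and it is where (NOR) is used.
3. The Barlow–Protter theorem on convergence of semimartingales [BP], which gives convergence of the controls.

### What is new

The proof below needs none of these three parts. It uses no result from the theory of BSDEs, and it does not even need the minimum of two supersolutions to be a supersolution.

The conclusion is also stronger: (NOR) is removed, and (a) holds for arbitrary families. For example, the theorem covers $g(y,z)=|z|^{-1}+|z|^4$, which is nonconvex and infinite at $z=0$.

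The idea is as follows. The process $Y$ in (2) is a supermartingale, so $dY=Z\,dW-dA$ with $A$ increasing. The whole problem is to show $dA\ge g(Y,Z)\,dt$. We replace $g(Y,Z)$ by an inf-convolution $h$ and put $dB=\lambda\,(dA-h\,dt)$ for a deterministic weight $\lambda>0$. Each process

$$
\exp\big(B-\lambda(Y^i-Y)\big)
$$

turns out to be a local submartingale. Taking the supremum over $i$ shows that $e^B$ is one too. Since it has finite variation, it is increasing, and so $dA\ge h\,dt$.

The ingredients have well-known sources. The candidate (2) is that of [DHK, HKM]. Stability of supersolutions under infima is the principle behind Perron's method; see Ishii [I] for viscosity solutions. Inf-convolutions of generators were used by Lepeltier and San Martín [LS]. Absorbing a quadratic term by an exponential is the Hopf–Cole transformation, used for BSDEs by Kobylanski [Ko].

## 2. Textbook facts

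Besides Itô calculus and the usual convergence theorems, we use the following.

**(F1)** On a finite measure space, every nonempty family of measurable functions has an essential infimum. It can be taken to be the pointwise infimum of a countable subfamily.

**(F2)** If $V$ is a supermartingale on $[0,T]$, with no assumption on its paths, then (2) defines a càdlàg supermartingale $Y$ with $Y_t\le V_t$ a.s. for each $t$ [KS, Proposition 1.3.14].

**(F3)** Every càdlàg supermartingale has the form $Y=Y_0+\int Z\,dW-A$, where $Z\in\mathcal L$ and $A$ is predictable, càdlàg and increasing, with $A_0=0$. This is the Doob–Meyer decomposition [Ka, Chapter 25] together with martingale representation [RY, §V.3]. Such an $A$ is locally bounded: there are stopping times $\tau_k\le T$ such that $P(\tau_k=T)\to1$ and each $A_{\tau_k}$ is bounded [JS, Lemma I.3.10].

**(F4)** A continuous local martingale of finite variation is constant [RY, Proposition IV.1.2]. Consequently, a càdlàg submartingale of finite variation is increasing: apply (F3) to its negative.

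## 3. Proof of the theorem

Part (b) follows from (a), applied to the family of all supersolutions. Indeed, (a) gives $Y_t\le\mathcal E^g_t(\xi)$, and the reverse inequality holds because $(Y,Z)$ is itself a supersolution. We now prove (a).

### Step 1. The candidate

Put $M^i=\int Z^idW$ and $g^i=g(Y^i,Z^i)$. By (1), $\int_0^Tg^i_t\,dt<\infty$ a.s., and

$$
dY^i=Z^i\,dW-g^i\,dt-dK^i \tag{3}
$$

for an adapted, càdlàg, increasing process $K^i$. Since $g\ge0$, the process $Y^i-M^i$ is decreasing. Hence

$$
-\xi^--M^i_T+M^i_t\ \le\ Y^i_t\ \le\ Y^i_0+M^i_t .
$$

As $Y^i_0$ is a constant, $Y^i_t$ is integrable. Thus $Y^i$ is a supermartingale, because $M^i$ is, and $Y^i_t\ge m_t:=-E[\xi^-\mid\mathcal F_t]$.

It follows that $m_t\le V_t\le Y^i_t$, and that $E[V_t\mid\mathcal F_s]\le Y^i_s$ for every $i$ and $s\le t$. So $V$ is a supermartingale. By (F2) and (F3), the process $Y$ exists, satisfies $Y_t\le V_t$, and decomposes as

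$$
Y=Y_0+\int Z\,dW-A. \tag{4}
$$

Clearly $Y_T\ge\xi$, and right-continuity gives $m\le Y\le Y^i$. The local martingale $\int Z\,dW$ dominates the martingale $m-Y_0$, so it is a supermartingale by Fatou's lemma. If $(Y,Z')$ is a supersolution, then $\int(Z-Z')\,dW$ has finite variation, so $Z'=Z$ by (F4).

It remains only to prove

$$
A_t-A_s\ \ge\ \int_s^tg_u(Y_u,Z_u)\,du\qquad(0\le s\le t\le T). \tag{5}
$$

### Step 2. An inf-convolution

Put $X^i=Y^i-Y\ge0$ and $\zeta^i=Z^i-Z$. For $n\ge1$ define

$$
h^n=\operatorname*{ess\,inf}_{i\in I}\Big(g^i+nX^i+\frac n2|\zeta^i|^2\Big), \tag{6}
$$

where the essential infimum is taken for $P\otimes dt$ on the progressive $\sigma$-field. Then $h^n\ge0$, and comparison with any one member of the family gives $\int_0^Th^n_t\,dt<\infty$ a.s. We claim that

$$
\liminf_{n\to\infty}h^n\ \ge\ g(Y,Z)\qquad P\otimes dt\text{-a.e.} \tag{7}
$$

By (F1), each $h^n$ is a countable infimum, so we may argue at a fixed $(\omega,t)$. Let $c<g(Y,Z)$ be real. By lower semicontinuity there is $\delta>0$ such that $g(y,z)>c$ whenever $|y-Y|+\frac12|z-Z|^2<\delta$. Since $g\ge0$, every term in the infimum is at least $\min(c,n\delta)$. This proves (7).

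By (7) and Fatou's lemma, (5) follows if $A-\int h^n\,dt$ is increasing for every $n$. Fix $n$ and set

$$
\lambda_t=ne^{n(T-t)},\qquad B_t=\int_{(0,t]}\lambda_u\,(dA_u-h^n_u\,du).
$$

Since $\lambda>0$, it suffices to show that $B$ is increasing.

### Step 3. A family of submartingales

By (3) and (4),

$$
dX^i=\zeta^i\,dW-g^i\,dt-dK^i+dA .
$$

Also $d\lambda=-n\lambda\,dt$. In the differential of $B-\lambda X^i$ the terms in $dA$ cancel, leaving

$$
d(B-\lambda X^i)=-\lambda\zeta^i\,dW-\tfrac12\lambda^2|\zeta^i|^2\,dt+dC^i,
$$

where $C^i_0=-\lambda_0X^i_0$ and

$$
dC^i=\lambda\Big(g^i+nX^i+\frac\lambda2|\zeta^i|^2-h^n\Big)dt+\lambda\,dK^i .
$$

The process $C^i$ is increasing, by (6) and because $\lambda\ge n$. Therefore

$$
S^i:=\exp(B-\lambda X^i)=L^iJ^i,
$$

where $J^i=\exp(C^i)$ is increasing and $L^i$, the stochastic exponential of $-\int\lambda\zeta^i\,dW$, is a positive continuous local martingale. The product rule

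$$
dS^i=J^i_-\,dL^i+L^i\,dJ^i
$$

shows that $S^i$ is a local martingale plus an increasing process.

Let $\tau$ be one of the stopping times $\tau_k$ that (F3) provides for $A$. We have

$$
0<S^i\le e^B\le e^{\lambda_0A},
$$

so these processes are bounded on $[0,\tau]$. By localization and bounded convergence, $(S^i_{t\wedge\tau})_t$ is a submartingale.

### Step 4. The supremum over $i$

Let $0\le s<q<t\le T$, with $q$ rational. For every $i$,

$$
E\big[e^{B_{t\wedge\tau}}\mid\mathcal F_q\big]\ \ge\ \exp\big(B_{q\wedge\tau}-\lambda_q(Y^i_q-Y_q)\big). \tag{8}
$$

Indeed, on $\{\tau>q\}$ the left side is at least $E[S^i_{t\wedge\tau}\mid\mathcal F_q]\ge S^i_q$, which is the right side. On $\{\tau\le q\}$ the left side equals $e^{B_\tau}$, and $Y^i_q\ge Y_q$.

The left side of (8) does not depend on $i$. By (F1) we may therefore replace $Y^i_q$ by $V_q$. Conditioning on $\mathcal F_s$ gives

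$$
E\big[e^{B_{t\wedge\tau}}\mid\mathcal F_s\big]\ \ge\ E\Big[\exp\big(B_{q\wedge\tau}-\lambda_q(V_q-Y_q)\big)\Bigm|\mathcal F_s\Big].
$$

Let $q\downarrow s$. By (2) and the right-continuity of $Y$, we have $0\le V_q-Y_q\to0$ a.s. Since $B$ is right-continuous, bounded convergence yields

$$
E\big[e^{B_{t\wedge\tau}}\mid\mathcal F_s\big]\ \ge\ e^{B_{s\wedge\tau}}.
$$

Thus $(e^{B_{t\wedge\tau}})_t$ is a càdlàg submartingale of finite variation. By (F4) it is increasing. Since $P(\tau_k=T)\to1$, the process $B$ is a.s. increasing on $[0,T]$. This proves (5), and the theorem. ∎

## 4. Two consequences

The proof of the main theorem is complete. We add that its two variants [HKM, Theorems 3.6 and 3.8] also hold without any normalization.

Let $\mathcal L^1$ be the set of $Z\in\mathcal L$ with $E\big[(\int_0^T|Z_t|^2dt)^{1/2}\big]<\infty$.

**Corollary 1 (integrable controls).** *Let $g\ge0$ and $\sup_tE[\xi^-\mid\mathcal F_t]\in L^1$. If some supersolution $(Y',Z')$ has $Z'\in\mathcal L^1$, then the minimal supersolution $(Y,Z)$ has $Z\in\mathcal L^1$.*

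*Proof.* We have $m\le Y\le Y'\le Y'_0+\int Z'\,dW$. By the Burkholder–Davis–Gundy inequality, $\sup_t|Y_t|$ is integrable. So is $A_T=Y_0-Y_T+\int_0^TZ\,dW$. By (4), $\sup_t|\int_0^tZ\,dW|$ is integrable, and the same inequality gives $Z\in\mathcal L^1$. ∎

Next, let $\theta\in\mathcal L$ be such that $D=\exp(\int\theta\,dW-\frac12\int|\theta|^2dt)$ is a martingale. Put $dQ=D_T\,dP$ and $\bar W=W-\int\theta\,dt$. Let $b$ be progressive with $\int_0^T|b_t|\,dt<\infty$ a.s., and put $\beta=\int b\,dt$. Define $\mathcal A^\theta(\xi,g)$ like $\mathcal A(\xi,g)$, but with the supermartingale condition imposed on $\int Z\,d\bar W$ under $Q$.

**Corollary 2 (affine lower bound).** *Suppose that, outside a $P\otimes dt$-null set, $g(y,z)\ge\theta\cdot z-b$ for all $(y,z)$. Suppose also that $\xi^-,\beta_T\in L^1(Q)$ and $\mathcal A^\theta(\xi,g)\neq\emptyset$. Then $\mathcal A^\theta(\xi,g)$ has a unique element $(Y,Z)$ such that $Y\le Y'$ for all $(Y',Z')\in\mathcal A^\theta(\xi,g)$.*

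*Proof.* We use the change of measure of [DHK, HKM]. Sections 2 and 3 used only three properties of the filtration: the usual conditions, the triviality of $\mathcal F_0$, and the representation of local martingales as integrals against the Brownian motion.

By Girsanov's theorem, $\bar W$ is a $Q$-Brownian motion, and the first two properties clearly persist under $Q$. For the third, let $N$ be a $Q$-local martingale. Then $ND$ is a $P$-local martingale, so $d(ND)=H\,dW$ for some $H\in\mathcal L$. Itô's formula gives $dN=(H/D-N\theta)\,d\bar W$. Hence the theorem holds for $(Q,\bar W)$.

Set

$$
\bar g_t(y,z)=\big(g_t(y+\beta_t,z)-\theta_t\cdot z+b_t\big)^+,\qquad\bar\xi=\xi-\beta_T .
$$

Then $\bar g$ is a nonnegative generator and $\bar\xi^-\in L^1(Q)$. Taking the positive part has an effect only on a $P\otimes dt$-null set. Substitution in (1) shows that $(Y,Z)\in\mathcal A^\theta(\xi,g)$ if and only if $(Y-\beta,Z)$ is a supersolution for $(\bar\xi,\bar g)$ under $(Q,\bar W)$. Now apply part (b) of the theorem. ∎
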